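\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Eigenvalues of the Hilbert $L$-matrix]{A short proof of the eigenvalue asymptotics for the Hilbert $L$-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{15A18, 47B36, 26D15}
\keywords{Hilbert $L$-matrix, Hardy's inequality, N\"orlund--Rice integral}

\begin{abstract}
We give a short self-contained proof of \v{S}tampach's asymptotic formula for the large eigenvalues of the matrix $(1/\max(i,j))_{i,j=1}^{n}$, and hence for the best constant in the truncated Hardy inequality. The characteristic polynomial is an alternating binomial sum, and one application of the residue theorem yields both its leading term and a uniform bound on the remainder. The asymptotic spectral density comes out of the same computation. A separate direct proof of the formula for the small eigenvalues is included.
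\end{abstract}

\maketitle

\section{Introduction}

For $\nu\in\R\setminus(-\N_{0})$, the finite sections of the Hilbert $L$-matrix are
\[
 L_{n}(\nu):=\left(\frac{1}{\max(i,j)+\nu}\right)_{i,j=0}^{n-1}.
\]
Let $\mu_{1,n}(\nu)\leq\dots\leq\mu_{n,n}(\nu)$ be their eigenvalues. The parameter is omitted when $\nu=1$. This case is classical, because $\mu_{n,n}=\|L_{n}\|$ is the best constant in the truncated Hardy inequality
\[
 \sum_{k=1}^{n}\left(\frac{x_{1}+\dots+x_{k}}{k}\right)^{2}\leq\|L_{n}\|\sum_{k=1}^{n}x_{k}^{2}.
\]
Wilf~\cite{wil} proved that $\|L_{n}\|=4-16\pi^{2}/\log^{2}n+O(\log\log n/\log^{3}n)$. \v{S}tampach found the next term, and did so for each of the large eigenvalues. Our aim is a simple proof of his theorem~\cite[Thm.~3]{sta}.

\begin{thm}[\v{S}tampach]\label{thm:large}
Let $\kappa:=\gamma+6\log2$, where $\gamma$ is Euler's constant. For every fixed $j\in\N$,
\[
 \mu_{n-j+1,n}=4-\frac{16\pi^{2}j^{2}}{\log^{2}n}+\frac{32\pi^{2}j^{2}\kappa}{\log^{3}n}+O\left(\frac{1}{\log^{4}n}\right),\quad n\to\infty.
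\]
The case $j=1$ is the expansion of $\|L_{n}\|$.
\end{thm}

Two companion results~\cite[Thms.~1 and~2]{sta} describe other parts of the spectrum. We prove them too, although neither is needed for Theorem~\ref{thm:large}.

\begin{thm}[\v{S}tampach]\label{thm:density}
If $\nu\in\R\setminus(-\N_{0})$ and $0<x<1$, then
\[
 \lim_{n\to\infty}\frac{\#\{j\mid 4x<\mu_{j,n}(\nu)<4\}}{\log n}=\frac{1}{2\pi}\sqrt{\frac{1-x}{x}}.
\]
\end{thm}

\begin{thm}[\v{S}tampach]\label{thm:small}
Let $-\omega_{1}>-\omega_{2}>\dots$ be the zeros of the Airy function $\Ai$. If $\nu>0$ and $j\in\N$ are fixed, then
\[
 \mu_{j,n}(\nu)=\frac{1}{4n^{2}}\left[1+\omega_{j}\,n^{-2/3}+o\big(n^{-2/3}\big)\right],\quad n\to\infty.
\]
\end{thm}

In~\cite{sta} the Airy function is normalized as $\pi3^{-1/3}\Ai(-3^{-1/3}x)$, so $\omega_{j}$ appears there as $i_{j}/\sqrt[3]{3}$.

Let us review the known approaches to Theorem~\ref{thm:large}. In~\cite{sta}, results of~\cite{sta-jfa} are used to identify $\det(1-zL_{n})$ with a continuous dual Hahn polynomial; see also Dimitrov, Gadjev, Nikolov, and Uluchev~\cite{dgnu}. The asymptotic analysis then goes through a hypergeometric generating function, a connection formula for~${}_{2}F_{1}$, and Darboux's method. Its laborious part is the uniformity of the remainder in the spectral parameter, which is established in an appendix. For $j=1$, Dimitrov, Gadjev, and Ismail~\cite{dgi} quote instead an asymptotic formula for the continuous dual Hahn polynomials from Long, Dai, Li, and Wang~\cite{ldlw}, and read off the smallest zero from its phase. Huang~\cite{hua} has recently obtained expansions of all orders for the finite Hardy constants of general power means by a nonlinear shooting method. This covers $\|L_{n}\|$, but the argument is much longer and does not itself evaluate~$\kappa$.

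Our proof starts from the observation that $\det(1-zL_{n})$ is, up to sign, the $n$th finite difference of a quotient of Gamma functions. Such differences are the subject of the classical N\"orlund--Rice integral, see Flajolet and Sedgewick~\cite{fs}. In our case two poles produce the leading term. The remainder is an integral in which $n$ occurs only through the factor $n!/(t(t+1)\cdots(t+n))$, and the spectral parameter occurs only through the other factor. Uniformity is therefore immediate. Apart from basic complex analysis, we need only standard properties of the Gamma function. No theory of orthogonal polynomials or hypergeometric functions is used. The statements of Lemma~\ref{lem:char} and Proposition~\ref{prop:asympt} below are contained in~\cite{sta}; our contribution is the way they are proved.

The zeros are then located by a phase condition, as was done in~\cite{dgi} for the first one. We obtain this condition on a fixed interval, so it also counts eigenvalues. Hence Theorem~\ref{thm:density} does not require the second asymptotic analysis, based on non-terminating ${}_{3}F_{2}$-series, that is carried out in~\cite{sta}. For $\nu=1$, that theorem is also a special case of a result of Pushnitski~\cite{pus}. Theorem~\ref{thm:small} is deduced in~\cite{sta} from a theorem of M\'at\'e, Nevai, and Totik~\cite{mnt}. We prove it directly from the min-max principle. There the gain is independence of~\cite{mnt} rather than brevity.

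Sections~\ref{sec:char} and~\ref{sec:large} contain the complete proof of Theorem~\ref{thm:large}. Theorems~\ref{thm:density} and~\ref{thm:small} are proved in Sections~\ref{sec:density} and~\ref{sec:small}.

\section{Characteristic polynomial}\label{sec:char}

For $n\in\N_{0}$ and $z\in\C$, put
\begin{equation}\label{eq:p}
 p_{n}(z):=\sum_{k=0}^{n}(-1)^{k}\binom{n}{k}c_{k},\qquad c_{k}:=\prod_{l=0}^{k-1}\frac{z+l(l+1)}{(l+1)^{2}}.
\end{equation}

\begin{lem}\label{lem:char}
The eigenvalues of $L_{n}$ are simple and lie in $(0,4)$, and $\det(1-zL_{n})=p_{n}(z)$.
\end{lem}

\begin{proof}
Let $C$ be the $n\times n$ Ces\`aro matrix, $(Cx)_{m}=(x_{0}+\dots+x_{m})/(m+1)$. Comparing entries, we get $L_{n}=CC^{T}$ and the identity
\[
 (1-C)(1-C)^{T}=1-\diag(1,1/2,\dots,1/n)
\]
of Brown, Halmos, and Shields~\cite{bhs}. Hence $\|1-C\|<1$ and $0<L_{n}<4$.

The matrix $L_{n}^{-1}$ is similar to $C^{-1}(C^{-1})^{T}$. Since $(C^{-1}x)_{m}=(m+1)x_{m}-mx_{m-1}$, the latter matrix acts by the difference expression
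\[
 (Ju)_{m}:=m^{2}(u_{m}-u_{m-1})-(m+1)^{2}(u_{m+1}-u_{m}),
\]
for $0\leq m<n$, with the boundary condition $u_{n}=0$. A solution of $Ju=zu$ is determined by~$u_{0}$, so the eigenvalues are simple.

Now apply $J$ to the sequences $e^{(k)}_{m}:=(-1)^{k}\binom{m}{k}$, $m\in\N_{0}$. Clearly $Je^{(0)}=0$. For $k\geq1$, Pascal's rule and the relation $(m+1)\binom{m}{k-1}=k\binom{m+1}{k}$ give
\begin{align*}
 (m+1)^{2}\binom{m}{k-1}-m^{2}\binom{m-1}{k-1}&=k(m+1)\binom{m+1}{k}-km\binom{m}{k}\\
 &=k(k+1)\binom{m}{k}+k^{2}\binom{m}{k-1},
\end{align*}
that is, $Je^{(k)}=k^{2}e^{(k-1)}-k(k+1)e^{(k)}$. As $(k+1)^{2}c_{k+1}-k(k+1)c_{k}=zc_{k}$, the sequence $u_{m}=\sum_{k}c_{k}e^{(k)}_{m}=p_{m}(z)$ solves $Ju=zu$ with $u_{0}=1$. Thus $z$ is an eigenvalue of $L_{n}^{-1}$ exactly when $p_{n}(z)=0$. The two polynomials in the statement have degree $n$, the same $n$ zeros, and the value $1$ at the origin, so they coincide.
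\end{proof}

The behavior of $p_{n}$ for large $n$ is governed by the function
\[
 F(\xi):=\frac{\Gamma(1+2\ii\xi)}{\Gamma^{3}(1/2+\ii\xi)},
\]
which is analytic and has no zeros in the strip $|\Im\xi|<1/2$. We will use the following consequence of Stirling's formula~\cite[\S5.11]{dlmf}: uniformly for $\alpha$ in bounded subsets of $\C$,
\begin{equation}\label{eq:stirling}
 \frac{\Gamma(w+\alpha)}{\Gamma(w)}=w^{\alpha}\left(1+O\big(|w|^{-1}\big)\right),\quad |w|\to\infty,\ \Re w\geq0.
\end{equation}

\begin{prop}\label{prop:asympt}
Uniformly on bounded subsets of the strip $|\Im\xi|\leq1/4$,
\begin{equation}\label{eq:asympt}
 \sqrt{n}\,\xi\,p_{n}\big(\tfrac14+\xi^{2}\big)=\frac{F(\xi)\,n^{\ii\xi}-F(-\xi)\,n^{-\ii\xi}}{2\ii}+O\big(n^{-1/2}\big),\quad n\to\infty.
\end{equation}
\end{prop}

\begin{proof}
The claim is trivial for $\xi=0$, so let $\xi\neq0$. Put $a:=1/2+\ii\xi$, $b:=1/2-\ii\xi$, and $z:=ab=1/4+\xi^{2}$. Then $a+b=1$, and the real parts of $a$ and $b$ lie in $[1/4,3/4]$. Define
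\[
 R_{n}(t):=\frac{n!}{t(t+1)\cdots(t+n)}=\frac{n!\,\Gamma(t)}{\Gamma(n+1+t)},\qquad
 \phi(t):=\frac{\Gamma(a-t)\,\Gamma(b-t)}{\Gamma(a)\,\Gamma(b)\,\Gamma^{2}(1-t)}.
\]
In the half-plane $\Re t\leq1$, the product $R_{n}\phi$ has only the simple poles $0,-1,\dots,-n$, $a$, and~$b$. The residue of $R_{n}$ at $-k$ is $(-1)^{k}\binom{n}{k}$, and $\phi(-k)=c_{k}$ because $(a+l)(b+l)=z+l(l+1)$. So the residues of $R_{n}\phi$ at $0,-1,\dots,-n$ add up to $p_{n}(z)$. The residue at $b$ equals
\[
 -\frac{\Gamma(a-b)}{\Gamma^{3}(a)\,\Gamma(b)}\,R_{n}(b)=-\frac{F(\xi)}{2\ii\xi}\,\frac{n!}{\Gamma(n+1+b)},
\]
and the residue at $a$ is obtained by changing the sign of $\xi$.

By~\eqref{eq:stirling} with $w=1-t$, we have $\phi(t)=O(1/|t|)$ as $|t|\to\infty$ in this half-plane, uniformly for bounded~$\xi$. Hence $R_{n}\phi=O(|t|^{-2})$ for each $n$, and the line $\Re t=1$ may be closed by large semicircles on its left. The residue theorem gives the exact formula
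\begin{equation}\label{eq:exact}
 \xi\,p_{n}(z)=\frac{1}{2\ii}\left[\frac{n!\,F(\xi)}{\Gamma(n+1+b)}-\frac{n!\,F(-\xi)}{\Gamma(n+1+a)}\right]+\frac{\xi}{2\pi\ii}\int_{1-\ii\infty}^{1+\ii\infty}R_{n}(t)\,\phi(t)\,\dd t.
\end{equation}

The line $\Re t=1$ stays at distance at least $1/4$ from the poles of $\phi$. By continuity, the bound $\phi(t)=O(1/|t|)$ therefore holds on the whole line, uniformly for bounded $\xi$. On the same line $|t+k|\geq k+1$, so
\[
 |R_{n}(t)|\leq\frac{n!}{|t|\cdot2\cdot3\cdots(n+1)}=\frac{1}{(n+1)|t|}.
\]
Thus the integral in~\eqref{eq:exact} is $O(1/n)$. Finally, $n!/\Gamma(n+1+b)=n^{-b}+O(1/n)$ by~\eqref{eq:stirling}, and likewise for~$a$. Multiplying~\eqref{eq:exact} by $\sqrt{n}$, we obtain~\eqref{eq:asympt}.
\end{proof}

\section{Large eigenvalues}\label{sec:large}

By Lemma~\ref{lem:char}, we can write
\begin{equation}\label{eq:mu}
 \mu_{n-j+1,n}=\frac{4}{1+4\xi_{j,n}^{2}},
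\end{equation}
where $\xi_{1,n}<\dots<\xi_{n,n}$ are the positive zeros of $p_{n}(1/4+\xi^{2})$. For real $\xi$, let $\vartheta(\xi)$ be the continuous argument of $F(\xi)$ with $\vartheta(0)=0$. It is real-analytic, and it is odd since $F(-\xi)=\overline{F(\xi)}$. The values $\psi(1)=-\gamma$ and $\psi(1/2)=-\gamma-2\log2$ of $\psi=\Gamma'/\Gamma$, see~\cite[\S5.4]{dlmf}, give $\vartheta'(0)=2\psi(1)-3\psi(1/2)=\kappa$. Hence
\begin{equation}\label{eq:theta}
 \vartheta(\xi)=\kappa\xi+O(\xi^{3}),\quad\xi\to0.
\end{equation}

\begin{prop}\label{prop:phase}
Fix $K>0$. As $n\to\infty$, the number of zeros $\xi_{j,n}$ in $(0,K)$ is $\frac{K}{\pi}\log n+O(1)$, and these zeros satisfy, uniformly in $j$,
\begin{equation}\label{eq:phase}
 \xi_{j,n}\log n+\vartheta(\xi_{j,n})=\pi j+O\big(n^{-1/2}\big).
\end{equation}
\end{prop}

\begin{proof}
Put $\theta_{n}(\xi):=\xi\log n+\vartheta(\xi)$. The remainder in~\eqref{eq:asympt} is analytic, so by Cauchy's estimate its derivative is also $O(n^{-1/2})$ on $[0,K]$. Dividing by the smooth positive function $|F|$, we get on this interval
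\[
 g_{n}(\xi):=\frac{\sqrt{n}\,\xi\,p_{n}(1/4+\xi^{2})}{|F(\xi)|}=\sin\theta_{n}(\xi)+\varepsilon_{n}(\xi),\qquad|\varepsilon_{n}|+|\varepsilon_{n}'|=O\big(n^{-1/2}\big).
\]
Let $n$ be so large that $\theta_{n}'>1$ and $|\varepsilon_{n}|+|\varepsilon_{n}'|<1/2$ on $[0,K]$. Then $g_{n}$ can vanish only in the intervals
\[
 I_{j}:=\{\xi\in[0,K]\mid|\theta_{n}(\xi)-\pi j|\leq\pi/4\},\quad j\in\N_{0}.
\]
On each of them $|g_{n}'|\geq1/\sqrt{2}-1/2>0$, so each contains at most one zero. The zero in $I_{0}$ is $\xi=0$. If $j\geq1$ and $\pi j+\pi/4\leq\theta_{n}(K)$, then $g_{n}$ has opposite signs at the endpoints of $I_{j}$, so $I_{j}$ does contain a zero. Consequently, there are $\theta_{n}(K)/\pi+O(1)$ zeros in $(0,K)$, and the $j$th of them lies in $I_{j}$. At this zero $\sin\theta_{n}=-\varepsilon_{n}$, which implies~\eqref{eq:phase}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
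Fix $j$ and apply Proposition~\ref{prop:phase} with $K=1$. For large $n$ we have $\xi_{j,n}<1$, and~\eqref{eq:phase} shows that $\xi_{j,n}=O(1/\log n)$. Inserting~\eqref{eq:theta} into~\eqref{eq:phase}, we get
\[
 \xi_{j,n}\,(\log n+\kappa)=\pi j+O\left(\frac{1}{\log^{3}n}\right).
\]
Therefore, by~\eqref{eq:mu},
\[
 \mu_{n-j+1,n}=4-16\,\xi_{j,n}^{2}+O(\xi_{j,n}^{4})=4-\frac{16\pi^{2}j^{2}}{(\log n+\kappa)^{2}}+O\left(\frac{1}{\log^{4}n}\right).
\]
The theorem follows because $(\log n+\kappa)^{-2}=\log^{-2}n-2\kappa\log^{-3}n+O(\log^{-4}n)$.
\end{proof}

\begin{rem}
Equation~\eqref{eq:phase} determines the terms of all orders. By the implicit function theorem, the equation $\xi+u\vartheta(\xi)=\pi ju$ has a solution $\xi=X_{j}(u)$ analytic near $u=0$ with $X_{j}(0)=0$, and~\eqref{eq:phase} gives $\xi_{j,n}=X_{j}(1/\log n)+O(n^{-1/2})$. So $\mu_{n-j+1,n}$ differs by $O(n^{-1/2})$ from a convergent power series in $1/\log n$. For instance, $\vartheta'''(0)=3\psi''(1/2)-8\psi''(1)=-26\zeta(3)$ yields, with $\ell:=\log n+\kappa$,
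\[
 \mu_{n-j+1,n}=4-\frac{16\pi^{2}j^{2}}{\ell^{2}}+\frac{64\pi^{4}j^{4}}{\ell^{4}}-\frac{416\,\zeta(3)\,\pi^{4}j^{4}}{3\,\ell^{5}}+O\left(\frac{1}{\ell^{6}}\right).
\]
For $j=1$, this is the higher order formula of~\cite[Sec.~5]{sta}. The effect of the cubic term of the phase on the fifth order coefficient is also pointed out in~\cite{hua}.
\end{rem}

\section{Spectral density}\label{sec:density}

The case $\nu=1$ is already contained in Proposition~\ref{prop:phase}. We pass to other values of $\nu$ by a Hilbert--Schmidt perturbation. This step is suggested in a remark in~\cite[Sec.~3]{sta}, where it is credited to a referee. Multiplicities play no role in the count: by formula~\eqref{eq:inverse} below, $L_{n}(\nu)^{-1}$ is tridiagonal with nonzero off-diagonal entries, so its eigenvalues are simple.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $N_{n}(x;\nu)$ be the number of eigenvalues of $L_{n}(\nu)$ greater than $4x$, and let $\rho(x)$ be the asserted limit. By~\eqref{eq:mu}, the inequality $\mu_{n-j+1,n}>4x$ means that $\xi_{j,n}<\pi\rho(x)$. Hence Proposition~\ref{prop:phase} gives $N_{n}(x;1)=\rho(x)\log n+O(1)$.

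For every $n$, the squared Hilbert--Schmidt norm of $L_{n}(\nu)-L_{n}$ is at most
\[
 M:=\sum_{m=0}^{\infty}\frac{(2m+1)(1-\nu)^{2}}{(m+1)^{2}(m+\nu)^{2}}<\infty.
\]
Let $0<\delta<\min(x,1-x)$. At most $r:=M/(4\delta)^{2}$ eigenvalues of $L_{n}(\nu)-L_{n}$ exceed $4\delta$ in modulus, so the min-max principle implies
\[
 N_{n}(x+\delta;1)-r\leq N_{n}(x;\nu)\leq N_{n}(x-\delta;1)+r.
\]
Letting $n\to\infty$ and then $\delta\to0$, we find that $N_{n}(x;\nu)/\log n\to\rho(x)$. The number of eigenvalues in $[4,\infty)$ is at most $N_{n}(y;\nu)$ for every $y<1$. Since $\rho(y)\to0$ as $y\to1$, this number is $o(\log n)$.
\end{proof}

\section{Small eigenvalues}\label{sec:small}

We rescale the lower right corner of $L_{n}(\nu)^{-1}$ to the Airy operator and compare quadratic forms. This is a deterministic version of an argument used for random tridiagonal matrices by Ram\'irez, Rider, and Vir\'ag~\cite{rrv}.

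The operator $-\dd^{2}/\dd t^{2}+t$ in $L^{2}(0,\infty)$ with the Dirichlet condition has the quadratic form
\[
 Q(f):=\int_{0}^{\infty}\left(f'(t)^{2}+tf(t)^{2}\right)\dd t,
\]
defined for $f\in H^{1}(0,\infty)$ with $f(0)=0$ and $Q(f)<\infty$. The space $C_{c}^{\infty}(0,\infty)$ is a form core, and the spectrum is discrete. The square integrable solutions of $-f''+tf=\lambda f$ are the multiples of $\Ai(t-\lambda)$, so the eigenvalues are $\omega_{1}<\omega_{2}<\dots$, all simple.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $n\geq3$, $N:=n-1+\nu$, and $h:=2N^{-1/3}$. It suffices to show that
\[
 \lambda_{j,n}:=\frac{4N^{2}-\mu_{j,n}(\nu)^{-1}}{N^{2}h^{2}}\longrightarrow\omega_{j},
\]
because $\mu_{j,n}(\nu)^{-1}=4N^{2}(1-\lambda_{j,n}N^{-2/3})$ and $N=n+O(1)$.

We have $L_{n}(\nu)=UDU^{T}$, where $U_{i,k}=1$ for $i\leq k$ and $U_{i,k}=0$ otherwise, and $D$ is diagonal with entries $1/((k+\nu)(k+\nu+1))$ for $k\leq n-2$ and last entry $1/N$. Thus
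\begin{equation}\label{eq:inverse}
 \langle x,L_{n}(\nu)^{-1}x\rangle=Nx_{n-1}^{2}+\sum_{k=0}^{n-2}(k+\nu)(k+\nu+1)(x_{k}-x_{k+1})^{2}.
\end{equation}
Substitute $y_{m}:=(-1)^{m}x_{n-1-m}$ and use $(y_{m}+y_{m+1})^{2}=2y_{m}^{2}+2y_{m+1}^{2}-(y_{m+1}-y_{m})^{2}$. It follows that $\lambda_{j,n}$ is the $j$th smallest eigenvalue, relative to $\|y\|_{h}^{2}:=h\sum_{m}y_{m}^{2}$, of the form
\[
 Q_{n}(y):=h\sum_{m=0}^{n-2}w_{m}\left(\frac{y_{m+1}-y_{m}}{h}\right)^{2}+h\sum_{m=0}^{n-1}v_{m}y_{m}^{2},
\]
where $w_{m}=(N-m)(N-m-1)/N^{2}>0$ and
\[
 v_{0}=\frac{2N+1}{Nh^{2}},\qquad v_{m}=mh\left(1-\frac{m}{2N}\right)\quad(0<m<n-1),\qquad v_{n-1}=\frac{4N^{2}-2\nu(\nu+1)}{N^{2}h^{2}}.
\]
In particular, $v_{0}\geq2/h^{2}$ and $v_{m}\geq mh/2$ for all $m$. Moreover, for each fixed $R$, we have $w_{m}\to1$ uniformly for $mh\leq R$, and $v_{m}-mh\to0$ uniformly for $0<mh\leq R$.

1) Upper bound: Given $\delta>0$, choose a $j$-dimensional subspace of $C_{c}^{\infty}(0,\infty)$ on which $Q(f)\leq(\omega_{j}+\delta)\|f\|^{2}$. For $y_{m}:=f(mh)$, convergence of Riemann sums gives $Q_{n}(y)\to Q(f)$ and $\|y\|_{h}\to\|f\|$, uniformly on the unit sphere of this subspace. By the min-max principle, $\limsup_{n}\lambda_{j,n}\leq\omega_{j}+\delta$, and $\delta$ is arbitrary.

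2) Lower bound: Pass to a subsequence along which $\lambda_{j,n}$ tends to its lower limit $\lambda$, and let $\Lambda:=\sup_{n}\lambda_{j,n}<\infty$. Choose $\|\cdot\|_{h}$-orthonormal eigenvectors for the first $j$ eigenvalues of $Q_{n}$. For $c\in\R^{j}$, let $y$ be their linear combination with coefficients $c$, and let $f_{c,n}$ be the piecewise linear function with $f_{c,n}(mh)=y_{m}$. If $|c|=1$, then $\|y\|_{h}=1$ and $Q_{n}(y)\leq\lambda_{j,n}$. Hence, for each $R>0$,
\[
 f_{c,n}(0)^{2}\leq\frac{\Lambda h}{2},\qquad\int_{0}^{R}f_{c,n}'(t)^{2}\,\dd t\leq\Lambda+o(1),\qquad h\sum_{mh>R}y_{m}^{2}\leq\frac{2\Lambda}{R}.
\]
By the first two bounds, there is a further subsequence along which $f_{c,n}$ converges on every $[0,R]$, uniformly and weakly in $H^{1}$, to a function $f_{c}$ with $f_{c}(0)=0$. It is enough to arrange this for $c$ in a basis, since $f_{c,n}$ is linear in~$c$. For $|c|=1$, the third bound yields $\|f_{c}\|=1$. Dropping the nonnegative terms with $mh>R$ from $Q_{n}(y)$ and using weak lower semicontinuity, we get
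\[
 \int_{0}^{R}\left(f_{c}'(t)^{2}+tf_{c}(t)^{2}\right)\dd t\leq\lambda
\]
for every $R$. So the functions $f_{c}$ form a $j$-dimensional subspace of the domain of $Q$ on which $Q(f)\leq\lambda\|f\|^{2}$. The min-max principle gives $\omega_{j}\leq\lambda$.
\end{proof}

\end{document}
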